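\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dp}{\mathsf{D}^{+}_{\mathrm{f}}}
\newcommand{\Dm}{\mathsf{D}^{-}_{\mathrm{f}}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Lo}{\otimes^{\mathrm{L}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\eft}{\operatorname{DGR}_{\mathrm{eft}/\K}}
\newcommand{\eftf}{\operatorname{DGR}_{\mathrm{eftf}/\K}}
\newcommand{\iso}{\xrightarrow{\simeq}}

\begin{document}

\title[The twisted inverse image without rigidity]{The twisted inverse image over commutative DG rings without rigidity}
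\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shaul constructed a twisted inverse image pseudofunctor for commutative DG-rings that are essentially of finite type and of finite flat dimension over a Gorenstein base, and showed that it satisfies perfect base change. We give a short proof of both results which uses neither rigid dualizing DG-modules nor resolutions of DG-rings. The dualizing DG-module of $A$ is singled out by requiring that it coinduce to the classical dualizing complex of $\HH^0(A)$. The proof works over any noetherian base with a dualizing complex, and the DG-rings need not have finite flat dimension or bounded cohomology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Motivation: duality and derived tensor products}

Let $f:A\to B$ and $g:A\to C$ be maps of noetherian rings, essentially of finite type. When $g$ is flat, Grothendieck's functor $f^!$ commutes with base change along $g$. When $g$ only has finite flat dimension, the base change of $B$ is the DG-ring $B\Lo_A C$, and even to state such a result one needs $(-)^!$ for maps of DG-rings. Shaul \cite{Sh} constructed this extension and proved the base change theorem.

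\subsection{Choosing the dualizing DG-modules}

Suppose that a dualizing DG-module $R_A$ has been chosen for each $A$, and put $D_A=\RHom_A(-,R_A)$. Whatever the choices, the formula
\[
f^!=D_B\circ \mathrm{L}f^*\circ D_A
\]
defines a pseudofunctor. The difficulty is to choose the $R_A$ so that $f^!$ has the expected form for finite maps and for smooth maps. In \cite{Sh} the choice is made by a rigidity condition, which involves derived Hochschild cohomology, and most of that paper is devoted to the existence, uniqueness and functoriality of rigid dualizing DG-modules.

Our starting point is that only the isomorphism class of $R_A$ matters, and that this class can be prescribed on the ordinary ring $\bar A=\HH^0(A)$. We ask that
\[
\RHom_A(\bar A,R_A)\cong\omega_{\bar A},
\]
where $\omega_{\bar A}$ is the dualizing complex supplied by classical duality. By Nakayama's lemma, this determines $R_A$ among \emph{all} objects of $\Dp(A)$, dualizing or not. Each functorial property of $R_A$ can therefore be checked by a short computation over $\bar A$.

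\subsection{Main results}

Let $\K$ be a noetherian ring with a fixed dualizing complex $\omega_\K$. We write $\eft$ for the category of non-positive commutative DG $\K$-rings $A$ such that $\bar A$ is essentially of finite type over $\K$ and each $\HH^i(A)$ is finitely generated over $\bar A$. Section 1 contains the remaining terminology and four elementary lemmas. Section 2 constructs $R_A$. In Section 3 we deduce the following two theorems.

\begin{thm}\label{thmA}
Let $\K$ be a noetherian ring with a dualizing complex. The assignment $A\mapsto\Dp(A)$ extends to a pseudofunctor $(-)^!$, from $\eft$ to $\K$-linear triangulated categories, such that:
\begin{enumerate}
\item Its restriction to ordinary rings is isomorphic, as a pseudofunctor, to the classical twisted inverse image.
\item If $f:A\to B$ is cohomologically finite, then $f^!\cong\RHom_A(B,-)$.
\item If $f:A\to B$ is cohomologically essentially smooth, then $f^!\cong -\Lo_A\Omega_{B/A}$.
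\end{enumerate}
\end{thm}

\begin{thm}\label{thmB}
Let $\K$ be a noetherian ring with a dualizing complex, and let $f:A\to B$ and $g:A\to C$ be maps in $\eft$, with $g$ K-flat and of finite flat dimension. Then the square
\[
\xymatrixcolsep{4pc}
\xymatrix{
A\ar[r]^{f}\ar[d]_{g} & B\ar[d]^{h}\\
C\ar[r]^-{f'} & B\otimes_A C
}
\]
lies in $\eft$, and $\mathrm{L}h^*\circ f^!\cong (f')^!\circ\mathrm{L}g^*$ as functors $\Dp(A)\to\Dp(B\otimes_AC)$.
\end{thm}

In \cite{Sh} the ring $\K$ is Gorenstein of finite Krull dimension, so that one may take $\omega_\K=\K$. The category considered there, $\eftf$, is the full subcategory of $\eft$ whose objects have bounded cohomology and finite flat dimension over $\K$. Restricting to it gives \cite[Theorems 0.5 and 0.6]{Sh}. In Section 4, which is not used in the proofs above, we check that on $\eftf$ our $R_A$ is the unique rigid dualizing DG-module. Thus our pseudofunctor is the same as Shaul's.

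\subsection{Scope of this work}

Like \cite{Sh}, we take duality theory for ordinary noetherian rings as known. The facts we need from it are listed in Section 1.2. For DG-rings we assume only the basic formalism of derived categories \cite{Ke}, and we quote no result on dualizing DG-modules. As in \cite{Sh}, the isomorphisms in Theorem \ref{thmA}(2), (3) and in Theorem \ref{thmB} are isomorphisms of functors which involve choices. We do not claim that they are compatible with composition.

\subsection{Related papers}

The description of $f^!$ by means of dualizing complexes is Grothendieck's \cite{RD}. Its rigid form over rings is due to Yekutieli and Zhang \cite{YZ}; see also \cite{OSY}. That $R\mapsto\RHom_A(\bar A,R)$ is a bijection on isomorphism classes of dualizing DG-modules was proved by Yekutieli \cite[Corollary 7.12]{Ye1}, and Lurie \cite[Proposition 4.3.8]{Lu} showed that this functor detects dualizing modules. Shaul uses both results for smooth maps in \cite[Section 6]{Sh}, after computing the reductions of his rigid DG-modules. What is new here is to make the reduction the definition, and to observe that the direct argument of Theorem \ref{thm:R} then replaces these two results and the whole rigid theory. Lemma \ref{lem:nak} is essentially in \cite{Ye1}, Lemma \ref{lem:hom} is the way-out argument of \cite{RD}, and Lemma \ref{lem:fact} adapts \cite[Lemma 7.8]{Ye1}. Our proof of Theorem \ref{thmB} is a condensed form of Shaul's reduction to finite and smooth maps.

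There are also $\infty$-categorical constructions of $f^!$. Gaitsgory \cite{Ga} treats DG-schemes of finite type over a field of characteristic zero, and Jiang \cite{Ji} treats maps of finite Tor-amplitude. These constructions are global, but their hypotheses do not cover an arbitrary map in $\eftf$.

\section{Preliminaries}

\subsection{DG-rings and their derived categories}

All DG-rings are commutative and non-positive. We write $\pi_A:A\to\bar A$ for the canonical map, and $\bar f=\HH^0(f)$. We call $A$ \emph{noetherian} if $\bar A$ is noetherian and each $\HH^i(A)$ is a finitely generated $\bar A$-module. Superscripts on $\D(A)$ are bounds on the cohomology, and the subscript $\mathrm f$ means that each cohomology module is finitely generated over $\bar A$.

For $f:A\to B$, the restriction functor $f_*:\D(B)\to\D(A)$ has a left and a right adjoint,
\[
f^*=\mathrm{L}f^*=B\Lo_A-,\qquad f^\flat=\RHom_A(B,-).
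\]
Both are compatible with composition. If $f$ is a quasi-isomorphism, all three functors are equivalences. Hom-tensor adjunction gives
\begin{align}
f^\flat\RHom_A(X,M)&\cong\RHom_B(f^*X,f^\flat M),\label{eq:adj1}\\
f_*\RHom_B(Y,f^\flat M)&\cong\RHom_A(f_*Y,M).\label{eq:adj2}
\end{align}
The functor $f^*$ preserves $\D^{\le a}$, and $\RHom$ sends $\D^{\le a}\times\D^{\ge b}$ to $\D^{\ge b-a}$.

A DG-module is \emph{perfect} if it lies in the thick subcategory generated by $A$, and \emph{tilting} if it is invertible for $\Lo_A$. A tilting DG-module $L$ is compact, hence perfect, so for noetherian $A$ the functor $-\Lo_AL$ preserves $\Dp(A)$. This functor is isomorphic to $\RHom_A(L^{-1},-)$, so \eqref{eq:adj1} gives
\begin{equation}\label{eq:twist}
f^\flat(M\Lo_AL)\cong f^\flat M\Lo_Bf^*L.
\end{equation}

A map $f$ has \emph{flat dimension at most $d$} if $f^*\D^{\ge0}(A)\subseteq\D^{\ge-d}(B)$. A map of noetherian DG-rings is \emph{cohomologically finite} if $\bar f$ is finite. It is \emph{cohomologically essentially smooth} if it has flat dimension $0$ and $\bar f$ is essentially smooth, that is, formally smooth and essentially of finite type. In the latter case $\Omega_{\bar B/\bar A}$ denotes the complex which equals $(\bigwedge^n\Omega^1_{\bar B/\bar A})[n]$ on the components of $\operatorname{Spec}\bar B$ where $\Omega^1_{\bar B/\bar A}$ has rank $n$. Then $\Omega_{B/A}$ is the tilting DG $B$-module with $\pi_B^*\Omega_{B/A}\cong\Omega_{\bar B/\bar A}$. It exists and is unique by Lemma \ref{lem:nak}(2).

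\subsection{Duality over ordinary rings}

Let $(-)^\#$ be the classical twisted inverse image pseudofunctor on $\Dp$, for essentially finite type maps $f:A\to B$ of noetherian rings \cite{RD,Li,Na}. We use three of its properties.
\begin{enumerate}
\item[(C1)] If $f$ is finite, then $f^\#\cong f^\flat$. If $f$ is essentially smooth, then $f^\#\cong-\Lo_A\Omega_{B/A}$. See \cite[Section 5]{AILN}.
\item[(C2)] The functor $f^\#$ carries dualizing complexes to dualizing complexes. If $\omega$ is dualizing, then $\RHom(-,\omega)$ exchanges $\Dp$ and $\Dm$, and the biduality morphism is invertible on both. See \cite[Chapter V]{RD}.
\item[(C3)] For $X\in\Dm(A)$ and $M\in\Dp(A)$ there are natural isomorphisms
\[
\zeta_f:f^\#\RHom_A(X,M)\iso\RHom_B(f^*X,f^\#M).
\]
They satisfy $\zeta_{gf}=\zeta_g\circ g^\#(\zeta_f)$, up to the composition isomorphisms of $(-)^\#$ and $(-)^*$.
\end{enumerate}

Property (C3) is needed only for Theorem \ref{thmA}(1). Since its last clause is not always made explicit, we indicate its source. By \cite[Theorem 1.8(v)]{Ne}, on unbounded derived categories there are natural maps $f^*X\Lo_Bf^\#N\to f^\#(X\Lo_AN)$ which are compatible with composition. Take $N=\RHom_A(X,M)$, follow by $f^\#$ of the evaluation map, and pass to the adjoint. The result is $\zeta_f$, and it inherits the compatibility. If $\operatorname{Spec}f$ is factored as a localizing immersion $u$ followed by a proper map $p$, then $\zeta_f$ is the restriction along $u$ of the corresponding isomorphism for the right adjoint of $\mathrm Rp_*$ \cite[\S1.6]{ILN}. So it is invertible.

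For an algebra $a:\K\to A$ essentially of finite type, we put $\omega_A=a^\#\omega_\K$. This is a dualizing complex. For each map $f:A\to B$ of such algebras, pseudofunctoriality gives an isomorphism
\begin{equation}\label{eq:c}
c_f:f^\#\omega_A\iso\omega_B,\qquad\text{with}\quad c_{gf}=c_g\circ g^\#(c_f).
\end{equation}

\subsection{Four lemmas}

The first is Nakayama's lemma for the map $\pi_A$.

\begin{lem}\label{lem:nak}
Let $A$ be a noetherian DG-ring.
\begin{enumerate}
\item If $L\in\D^-(A)$ and $\pi_A^*L\cong\bar A$, then $L\cong A$.
\item Let $\bar L$ be a complex over $\bar A$ which is a shifted invertible module on each connected component of $\operatorname{Spec}\bar A$. Then there is a tilting DG-module $L$ with $\pi_A^*L\cong\bar L$, and it is unique up to isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $X\in\D^{\le s}(A)$, then $\HH^s(X)\to\HH^s(\pi_A^*X)$ is bijective. Thus, on $\D^-(A)$, the functor $\pi_A^*$ preserves the top nonzero cohomology and its degree. Hence $L\in\D^{\le0}(A)$ and $\HH^0(L)\cong\bar A$. A generator of $\HH^0(L)$ gives a morphism $u:A\to L$ with $\pi_A^*u$ invertible. The cone of $u$ is bounded above and is killed by $\pi_A^*$, so it is zero.

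(2) Idempotents split in $\D(A)$, and $\operatorname{End}_{\D(A)}(A^{\oplus r})=\operatorname{End}_{\bar A}(\bar A^{\oplus r})$. So finitely generated projective $\bar A$-modules lift to perfect DG $A$-modules. Therefore $\bar L$ and its inverse lift to perfect DG-modules $L$ and $L'$. By (1), $L\Lo_AL'\cong A$. If $L''$ is another tilting lift, then also $L''\Lo_AL'\cong A$, so $L''\cong L$.
\end{proof}

For a map $g:A\to C$ and $X,M\in\D(A)$, let
\[
\theta_X:g^*\RHom_A(X,M)\to\RHom_C(g^*X,g^*M)
\]
be adjoint to $\RHom_A(X,M)\to\RHom_A(X,g_*g^*M)\cong g_*\RHom_C(g^*X,g^*M)$.

\begin{lem}\label{lem:hom}
Let $g:A\to C$ be a map of noetherian DG-rings, let $X\in\Dm(A)$, and let $M\in\Dp(A)$.
\begin{enumerate}
\item We have $g^*X\in\Dm(C)$ and $\RHom_A(X,M)\in\Dp(A)$.
\item If $g$ has finite flat dimension, then $g^*M\in\Dp(C)$ and $\theta_X$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
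If $X\in\D^{\le s}_{\mathrm f}(A)$, there is a morphism $A[-s]^{\oplus r}\to X$ which is surjective on $\HH^s$, and its cone lies in $\D^{\le s-1}_{\mathrm f}(A)$. Repeating this, we get for every $m$ a triangle
\begin{equation}\label{eq:approx}
F\to X\to X'\to F[1],\qquad F\text{ perfect},\quad X'\in\D^{\le-m}(A).
\end{equation}
The assertions about $X$ are clear for $A$, hence for $F$. Say $M\in\D^{\ge e}(A)$. Then $g^*X'\in\D^{\le-m}$ and $\RHom_A(X',M)\in\D^{\ge m+e}$. If $g$ has flat dimension at most $d$, both the source and the target of $\theta_{X'}$ lie in $\D^{\ge m+e-d}$. So in any given cohomological degree we may replace $X$ by $F$, once $m$ is large. This proves (1) and the invertibility of $\theta_X$.

Finally, $g^*M$ is bounded below, and $\HH^i(g^*M)=\HH^i(g^*\tau^{\le i+d}M)$ is finitely generated by (1).
\end{proof}

If $f:A\to B$ is cohomologically finite, then $B\in\Dm(A)$. So $f^\flat$ preserves $\Dp$.

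\begin{lem}\label{lem:bc}
Let
\[
\xymatrixcolsep{4pc}
\xymatrix{
A\ar[r]^{f}\ar[d]_{g} & B\ar[d]^{h}\\
C\ar[r]^{f'} & E
}
\]
be a commutative square of noetherian DG-rings such that $B\Lo_AC\to E$ is a quasi-isomorphism. If $f$ is cohomologically finite and $g$ has finite flat dimension, then $h^*f^\flat\cong(f')^\flat g^*$ on $\Dp(A)$.
\end{lem}

\begin{proof}
The canonical morphism $g^*f_*\to f'_*h^*$ is invertible, since it is so on $B$ and both sides preserve direct sums. Passing to right adjoints gives $h_*(f')^\flat\iso f^\flat g_*$. Let $\beta:h^*f^\flat M\to(f')^\flat g^*M$ be adjoint to
\[
f^\flat M\to f^\flat g_*g^*M\cong h_*(f')^\flat g^*M.
\]
After restriction to $C$, the source of $\beta$ is $g^*\RHom_A(B,M)$ and its target is $\RHom_C(g^*B,g^*M)$. By construction, $\beta$ becomes the morphism adjoint to $\RHom_A(B,M)\to\RHom_A(B,g_*g^*M)$, which is $\theta_B$. This is invertible by Lemma \ref{lem:hom}, because $B\in\Dm(A)$.
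\end{proof}

For a multiplicative set $S\subseteq A^0[t_1,\dots,t_n]$, with variables of degree $0$, we call $P=S^{-1}A[t_1,\dots,t_n]$ a \emph{localized polynomial extension} of $A$ in $n$ variables. For $M\in\D(A)$ we have $\HH(P\Lo_AM)=S^{-1}\HH(M)[t_1,\dots,t_n]$. So if $A\in\eft$, then $P\in\eft$, and $A\to P$ is cohomologically essentially smooth with $\Omega_{P/A}\cong P[n]$.

\begin{lem}\label{lem:fact}
For any map $f:A\to B$ in $\eft$ there are maps
\[
A\xrightarrow{\ p\ }P\xrightarrow{\ q\ }B'\xleftarrow{\ b\ }B,\qquad qp=bf,
\]
in $\eft$, where $p$ is a localized polynomial extension, $q$ is cohomologically finite, and $b$ is a localization and a quasi-isomorphism.
\end{lem}

\begin{proof}
The map $\bar f$ is essentially of finite type. So we can choose $x_1,\dots,x_n\in B^0$ such that $\bar B$ is a localization of the $\bar A$-subalgebra generated by their classes. Map $A[t_1,\dots,t_n]$ to $B$ by $t_i\mapsto x_i$. Let $S\subseteq A^0[t_1,\dots,t_n]$ be the set of elements that become units in $\bar B$, and put $P=S^{-1}A[t_1,\dots,t_n]$ and $B'=S^{-1}B$. As $S$ acts invertibly on $\HH(B)$, the map $B\to B'$ is a quasi-isomorphism. The map $\bar q$ is surjective by construction.
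\end{proof}

\section{Normalized dualizing DG-modules}

The next theorem is the heart of the paper.

\begin{thm}\label{thm:R}
Let $A\in\eft$. Up to isomorphism, there is exactly one $R_A\in\Dp(A)$ with
\[
\pi_A^\flat R_A\cong\omega_{\bar A}.
\]
The functor $D_A=\RHom_A(-,R_A)$ exchanges $\Dp(A)$ and $\Dm(A)$, and the biduality morphism $\eta:1\to D_AD_A$ is invertible on both.
\end{thm}

\begin{proof}
Step 1: existence and duality. Apply Lemma \ref{lem:fact} to $\K\to A$, obtaining $P\xrightarrow{q}A'\xleftarrow{b}A$ with $P$ an ordinary ring. The equivalence $b_*$ commutes with $\RHom$ and satisfies $\pi_A^\flat b_*\cong\pi_{A'}^\flat$, so we may assume that $A=A'$. Put $R_A=q^\flat\omega_P$. Since $\pi_Aq:P\to\bar A$ is a finite map of rings, (C1) and \eqref{eq:c} give
\[
\pi_A^\flat R_A\cong(\pi_Aq)^\flat\omega_P\cong\omega_{\bar A}.
\]
If $I$ is a K-injective resolution of $\omega_P$, then $D_AM$ is represented by
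\[
\Hom_A(M,\Hom_P(A,I))=\Hom_P(M,I).
\]
So $q_*$ turns $D_A$ and $\eta$ into the duality functor and the biduality morphism of $\omega_P$. As $q_*$ detects isomorphisms, boundedness and finite generation of cohomology, the assertions about $D_A$ follow from (C2). In particular $R_A=D_A(A)\in\Dp(A)$.

Step 2: uniqueness. Let $N\in\Dp(A)$ satisfy $\pi_A^\flat N\cong\omega_{\bar A}$. By Step 1, $N\cong D_AL$ for some $L\in\Dm(A)$. By \eqref{eq:adj1},
\[
\omega_{\bar A}\cong\pi_A^\flat\RHom_A(L,R_A)\cong\RHom_{\bar A}(\pi_A^*L,\omega_{\bar A}).
\]
Since $\pi_A^*L\in\Dm(\bar A)$, dualizing over $\bar A$ gives $\pi_A^*L\cong\bar A$. Lemma \ref{lem:nak}(1) shows that $L\cong A$, whence $N\cong R_A$.
\end{proof}

We fix one such $R_A$ for every $A$, taking $R_A=\omega_A$ when $A$ is an ordinary ring, and call it the \emph{normalized dualizing DG-module} of $A$.

\begin{thm}\label{thm:funct}
Let $f:A\to B$ be a map in $\eft$.
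\begin{enumerate}
\item If $f$ is cohomologically finite, then $R_B\cong f^\flat R_A$.
\item If $f$ is cohomologically essentially smooth, then $R_B\cong f^*R_A\Lo_B\Omega_{B/A}$.
\end{enumerate}
\end{thm}

\begin{proof}
In both cases the right side lies in $\Dp(B)$, by Lemma \ref{lem:hom}. By Theorem \ref{thm:R}, it suffices to show that $\pi_B^\flat$ sends it to $\omega_{\bar B}$.

(1) As $\pi_Bf=\bar f\pi_A$, (C1) and \eqref{eq:c} give
\[
\pi_B^\flat f^\flat R_A\cong\bar f^\flat\pi_A^\flat R_A\cong\bar f^\flat\omega_{\bar A}\cong\omega_{\bar B}.
\]

(2) Since $f$ has flat dimension $0$, the cohomology of $\bar A\Lo_AB$ is concentrated in degree $0$, where it equals $\bar B$. So Lemma \ref{lem:bc} applies to the finite map $\pi_A$ and its base change along $f$, and gives $\pi_B^\flat f^*R_A\cong\bar f^*\pi_A^\flat R_A\cong\bar f^*\omega_{\bar A}$. By \eqref{eq:twist}, (C1) and \eqref{eq:c},
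\[
\pi_B^\flat(f^*R_A\Lo_B\Omega_{B/A})\cong\bar f^*\omega_{\bar A}\Lo_{\bar B}\Omega_{\bar B/\bar A}\cong\omega_{\bar B}.\qedhere
\]
\end{proof}

\section{The pseudofunctor and its base change}

\begin{dfn}
For a map $f:A\to B$ in $\eft$, put
\[
f^!=D_Bf^*D_A:\Dp(A)\to\Dp(B).
\]
The unit isomorphism $1\cong(1_A)^!$ is $\eta$. For $g:B\to C$, the composition isomorphism is
\[
g^!f^!=D_Cg^*D_BD_Bf^*D_A\xrightarrow{\ D_Cg^*\eta\ }D_Cg^*f^*D_A\cong(gf)^!.
\]
\end{dfn}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{lem:hom}(1), $(-)^*$ is a pseudofunctor on the categories $\Dm(A)$. The identity $D_A(\eta)\circ\eta D_A=1$ and Theorem \ref{thm:R} say that $D_A$ is an adjoint equivalence between $\Dm(A)^{\mathrm{op}}$ and $\Dp(A)$. By definition, $(-)^!$ is the transport of $(-)^*$ along these equivalences. Hence it is a pseudofunctor.

(1) For a map $f:A\to B$ of ordinary rings, $\zeta_f$ followed by $c_f$ is an isomorphism $\alpha_f:f^\#D_A\iso D_Bf^*$ of functors on $\Dm(A)$. By (C3) and \eqref{eq:c}, $\alpha_{gf}=\alpha_g\circ g^\#(\alpha_f)$. Thus the $D_A$ form an equivalence of pseudofunctors from $(-)^*$ to $(-)^\#$, which identifies $(-)^\#$ with the transport of $(-)^*$. Explicitly, the isomorphism is
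\[
f^\#\xrightarrow{\ f^\#\eta\ }f^\#D_AD_A\xrightarrow{\ \alpha_f\ }D_Bf^*D_A=f^!.
\]

(2) By Theorem \ref{thm:funct}(1), \eqref{eq:adj1} and biduality, naturally in $M\in\Dp(A)$,
\[
f^!M\cong\RHom_B(f^*D_AM,f^\flat R_A)\cong f^\flat D_AD_AM\cong f^\flat M.
\]

(3) The DG-module $\Omega_{B/A}$ is tilting and $D_AM\in\Dm(A)$. So Theorem \ref{thm:funct}(2) and Lemma \ref{lem:hom}(2) give natural isomorphisms
\begin{align*}
f^!M&\cong\RHom_B(f^*D_AM,f^*R_A)\Lo_B\Omega_{B/A}\\
&\cong f^*D_AD_AM\Lo_B\Omega_{B/A}\cong M\Lo_A\Omega_{B/A}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Factor $f$ as in Lemma \ref{lem:fact}, with $n$ variables, and apply $(-)_C=-\otimes_AC$:
\[
\xymatrixcolsep{3pc}
\xymatrix{
A\ar[r]^{p}\ar[d]_{g} & P\ar[r]^{q}\ar[d]_{g_1} & B'\ar[d]_{g_2} & B\ar[l]_{b}\ar[d]^{h}\\
C\ar[r]^{p_C} & P_C\ar[r]^{q_C} & B'_C & B_C\ar[l]_{b_C}
}
\]
Since $C$ is K-flat over $A$, all the tensor products here are derived ones, and $b_C$ is a quasi-isomorphism. Pullback along each vertical map is given by $-\otimes_AC$, so these maps have finite flat dimension. The map $p_C$ is a localized polynomial extension in $n$ variables, and $B'_C\cong g_1^*B'$ lies in $\Dm(P_C)$ by Lemma \ref{lem:hom}(1). Hence the diagram lies in $\eft$, and $q_C$ is cohomologically finite.

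Applying Theorem \ref{thmA} to $bf=qp$ and to $b_Cf'=q_Cp_C$, we get
\[
b^\flat f^!\cong q^\flat p^*[n],\qquad b_C^\flat(f')^!\cong q_C^\flat p_C^*[n].
\]
Lemma \ref{lem:bc} applies to the right square and to the middle square. So, on $\Dp(A)$,
\begin{align*}
b_C^\flat h^*f^!\cong g_2^*b^\flat f^!\cong g_2^*q^\flat p^*[n]
&\cong q_C^\flat g_1^*p^*[n]\\
&\cong q_C^\flat p_C^*g^*[n]\cong b_C^\flat(f')^!g^*.
\end{align*}
As $b_C^\flat$ is an equivalence, $h^*f^!\cong(f')^!g^*$.
\end{proof}

Because $h$ has finite flat dimension, $B\otimes_AC$ belongs to $\eftf$ whenever $B$ does. So Theorem \ref{thmB} does restrict to the setting of \cite{Sh}.

\section{Comparison with rigid dualizing DG-modules}

In this section $\K$ is Gorenstein of finite Krull dimension, $\omega_\K=\K$, and $A\in\eftf$. An object $R\in\D^{\mathrm b}_{\mathrm f}(A)$ is \emph{dualizing} if it has finite injective dimension and $A\to\RHom_A(R,R)$ is invertible. It is \emph{rigid} if it has finite flat dimension over $\K$ and is isomorphic to
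\[
\Sq(R)=\RHom_{\tilde A\otimes_\K\tilde A}(A,R\Lo_\K R),
\]
where $\tilde A\to A$ is a K-flat DG-ring resolution over $\K$; see \cite{Ye2}. Shaul defines $f^!$ by the formula of Section 3, using rigid dualizing DG-modules. The next result therefore identifies his pseudofunctor with ours. Together with Theorem \ref{thm:funct}, it also recovers \cite[Theorems 0.1 and 0.4]{Sh}.

\begin{prop}
Let $\K$ be Gorenstein of finite Krull dimension, and let $A\in\eftf$. Then $R_A$ is a rigid dualizing DG-module, and any other is isomorphic to it.
\end{prop}

\begin{proof}
The statement is unchanged if we replace $A$ by $\tilde A$, and then by a quasi-isomorphic localization, which is still K-flat. By Lemma \ref{lem:fact}, we may thus assume that $A$ is K-flat over $\K$ and that there is a cohomologically finite map $q:P\to A$, with $P$ a localization of $\K[t_1,\dots,t_n]$. Then $R_A\cong q^\flat P[n]$. We write $(-)^{\mathrm e}$ for the tensor square over $\K$, and $\mu:A^{\mathrm e}\to A$ for the multiplication, so that $\Sq(R)=\mu^\flat(R\Lo_\K R)$.

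Step 1: existence. The Koszul complex on the elements $t_i\otimes1-1\otimes t_i$ resolves $P$ over $P^{\mathrm e}$, and for a $P$-module $N$ we have $N\Lo_PA\cong P\Lo_{P^{\mathrm e}}(N\Lo_\K A)$. So $A$ has finite flat dimension over $P$, and hence is perfect over $P$. Its shifted dual $R_A$ is then perfect over $P$ too. In particular $R_A$ is bounded and has finite flat dimension over $\K$. It is dualizing by \eqref{eq:adj2} and Theorem \ref{thm:R}.

Now $A^{\mathrm e}$ is perfect over $P^{\mathrm e}$, so it lies in $\eft$, and $R_{A^{\mathrm e}}\cong(q^{\mathrm e})^\flat P^{\mathrm e}[2n]$. The tensor square of the counit $q_*R_A\to P[n]$ has an adjoint
\[
R_A\Lo_\K R_A\to(q^{\mathrm e})^\flat P^{\mathrm e}[2n].
\]
Over $P^{\mathrm e}$ this is the K\"unneth map for duals of perfect complexes, so it is invertible. Since $\mu$ is cohomologically finite, Theorem \ref{thm:funct}(1) and \eqref{eq:twist} give, for every tilting DG $A$-module $L$,
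\begin{equation}\label{eq:sq}
\Sq(R_A\Lo_AL)\cong\mu^\flat\bigl(R_{A^{\mathrm e}}\Lo_{A^{\mathrm e}}(L\Lo_\K L)\bigr)\cong R_A\Lo_AL\Lo_AL.
\end{equation}
Taking $L=A$ shows that $R_A$ is rigid.

Step 2: uniqueness. Let $R$ be dualizing. Biduality with respect to $R$ holds for perfect DG-modules. As $R$ is bounded and has finite injective dimension, \eqref{eq:approx} extends it to $\Dm(A)$, and in particular to $\bar A$. By \eqref{eq:adj2}, $\pi_A^\flat R$ is then a dualizing complex over $\bar A$. Any two of these differ by a shifted invertible module on each connected component \cite[Theorem V.3.1]{RD}. So Lemma \ref{lem:nak}(2) and \eqref{eq:twist} provide a tilting $L$ with $\pi_A^\flat(R\Lo_AL^{-1})\cong\omega_{\bar A}$. By Theorem \ref{thm:R}, $R\cong R_A\Lo_AL$. If $R$ is rigid, then $R\cong R\Lo_AL$ by \eqref{eq:sq}, and tensoring with $L^{-1}$ gives $R_A\cong R$.
\end{proof}

\end{document}
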